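\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\diam}{diam}

\title{On the number of roots of sparse polynomials in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a polynomial with $t\geqslant 3$ terms, which vanishes on no coset of a nontrivial subgroup of $\F_p^*$, has $O_t(p^{1-3/(2t+\log t)})$ roots in the prime field $\F_p$. For $t\geqslant 4$ we also prove the bound $O_t(p^{1-1/(t-2)})$, which is stronger for small $t$. This answers the question whether the exponent $1-1/(t-1)$, which goes back to Canetti et al.\ and cannot be improved for general finite fields, can be lowered for prime fields. The main ingredient is a bound on the number of points that an arbitrary subgroup of a torus, of order at most $p$, can have on a hypersurface.
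\end{abstract}

\maketitle

\section{Introduction}

Consider a $t$-nomial
$$f(x)=a_1x^{e_1}+\dots+a_tx^{e_t}$$
over the finite field $\F_q$, with nonzero coefficients and exponents distinct modulo $q-1$. Write $R(f)$ for the number of its roots in $\F_q^*$. We think of $t$ as fixed, and the case of interest is that of a large prime $q=p$.

Over the reals, Descartes' rule bounds the number of roots in terms of $t$ alone. The binomial $x^{(p-1)/2}-1$ shows that in $\F_p$ one has to allow for roots that fill whole multiplicative cosets. Accordingly, let $C(f)$ be the largest size of a coset of a subgroup of $\F_q^*$ on which $f$ vanishes identically, with $C(f)=1$ if $R(f)=0$.

\smallskip
We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ when $X\leqslant cY$, where $c$ depends only on the number of terms or the dimension at hand. Logarithms are natural, and $K$ always stands for an algebraically closed field of characteristic $p$.

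\smallskip
The basic estimate for $R(f)$ was found by Canetti et al.\ \cite{CFK} in their study of Diffie-Hellman triples. Bi, Cheng and Rojas \cite{BCR} recast it as a bound on the number of cosets needed to cover the roots. We quote the version due to Kelley.

\begin{theorem}[Kelley \cite{Ke}]\label{th:ke}
For a $t$-nomial $f$ over $\F_q$, with $t\geqslant2$,
$$R(f)\leqslant 2\,(q-1)^{1-\frac1{t-1}}\,C(f)^{\frac1{t-1}}\,.$$
\end{theorem}

In this generality the exponent is the right one. If $t$ and $\ell$ are primes and $q=\ell^t$, the trace $x+x^\ell+\dots+x^{\ell^{t-1}}$ has $R(f)=\ell^{t-1}-1$ and $C(f)=\ell-1$. Further examples are given by Kelley and Owen \cite{KO} and by Cheng, Gao, Rojas and Wan \cite{CGRW}. All the extremal examples use subfields, and computations in \cite{CGRW,Ke,KO} indicate that sparse polynomials have far fewer roots in prime fields. This raises the question whether one can prove a smaller exponent for $q=p$. To our knowledge, none was known for any $t\geqslant4$.

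Our main result gives one for every $t\geqslant 3$. Set
$$J(2)=1,\qquad J(3)=\frac32,\qquad J(t)=\min\left(t-2,\ \frac{2t+\log t}{3}\right)\quad\mbox{for }t\geqslant4\,.$$

\begin{theorem}\label{th:main}
For a $t$-nomial $f$ over the prime field $\F_p$, with $t\geqslant2$,
\begin{equation}\label{e:main}
R(f)\;\ll\; p^{1-\frac1{J(t)}}\,C(f)^{\frac1{J(t)}}\,.
\end{equation}
\end{theorem}

For $t=3,4,5$ the exponents of $p$ in \eqref{e:main} are $1/3$, $1/2$, $2/3$, against $1/2$, $2/3$, $3/4$ in Theorem \ref{th:ke}. The second term in the minimum takes over at $t=9$, and as $t$ grows the saving in the exponent is $3/2-o(1)$ times that of Theorem \ref{th:ke}. We claim no novelty for $t=3$, since the exponent $1/3$ can also be extracted from the gcd estimate of Corvaja and Zannier \cite{CZ}. Nor do we expect \eqref{e:main} to be sharp: the true order of $R(f)$ remains open.

Theorem \ref{th:main} follows from a statement about linear equations in multiplicative groups. A solution of
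\begin{equation}\label{e:lin}
a_1x_1+\dots+a_tx_t=0,\qquad a_i\in K^*,
\end{equation}
is called \emph{nondegenerate} if no nonempty proper subsum of the left-hand side vanishes.

\begin{theorem}\label{th:group}
Let $t\geqslant2$ and let $\Gamma$ be a subgroup of $(K^*)^t/K^*\subset\mathbb P^{t-1}(K)$ of order $N\leqslant p$. Then equation \eqref{e:lin} has $O(N^{1-1/J(t)})$ nondegenerate solutions in $\Gamma$.
\end{theorem}

When $\Gamma$ is a Cartesian power of a subgroup of $\F_p^*$, estimates of this kind are classical, and stronger for large $t$; see Garcia and Voloch \cite{GV} and Heath-Brown and Konyagin \cite{HBK}. The groups that come from sparse polynomials are cyclic, and no such product structure is available.

\smallskip
Let us outline the proofs. The two terms in the definition of $J(t)$ come from independent arguments, both based on the fact that all $\Gamma$-translates of a variety contain equally many points of $\Gamma$.

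For small $t$ we bound the number of subspaces that are rich in points of $\Gamma$. We fix a point, project from it, and repeat until we are left with points and lines, to which Lewko's Szemer\'edi-Trotter theorem in arbitrary fields \cite{Le} applies. Over the reals this approach is due to Elekes and T\'oth \cite{ET}. In positive characteristic, the reduction to lines by fixing a point was used by Rudnev and Wheeler \cite{RW} for M\"obius transformations.

For large $t$ we cut the hyperplane \eqref{e:lin} by subtori of every dimension, chosen by reducing the lattice of characters trivial on $\Gamma$. The sections are hypersurfaces of very large degree, and we need a bound for them that is uniform in the Newton polytope. Below, $v\in\Z^n$ is identified with the character $x\mapsto x^v$ of the torus $(K^*)^n$.

\begin{theorem}\label{th:hyp}
Let $n\geqslant2$ and let $\Gamma\subset(K^*)^n$ be a subgroup of order $N\leqslant p$. Let $F$ be an irreducible Laurent polynomial over $K$, whose Newton polytope $P$ has dimension $n$. Suppose that no nonzero $v\in\Z^n$ in the interior of $\theta(P-P)$ is trivial on $\Gamma$, where $\theta>0$. Then
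$$|\{x\in\Gamma:\,F(x)=0\}|\;\ll\;N\,\theta^{-\frac{3n-4}{2n-2}}\,.$$
\end{theorem}

B\'ezout's theorem gives $N/\theta$ here. For $n=2$ Theorem \ref{th:hyp} gives no more than that, and is superseded by \cite{CZ}; what we need is that the exponent tends to $3/2$ with $n$. The proof adapts Lewko's method of interpolation and contact multiplicities \cite{Le} to the translates of a hypersurface. (For its extension to families of plane curves see \cite{LQ}.) It ends with a zero estimate in the manner of Philippon \cite{Ph}, where the hypothesis $N\leqslant p$ serves to control inseparability.

\section{Some applications}

The first consequence concerns zeros of linear recurrence sequences in positive characteristic.

\begin{cor}\label{c:rec}
Let $t\geqslant2$ and $a_i,\alpha_i\in K^*$ for $1\leqslant i\leqslant t$. Suppose that all the ratios $\alpha_i/\alpha_j$, $i\neq j$, have the same multiplicative order $N\leqslant p$. Then
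$$a_1\alpha_1^k+\dots+a_t\alpha_t^k=0$$
for $O(N^{1-1/J(t)})$ residues $k$ modulo $N$.
\end{cor}

\begin{proof}
Each such $k$ has a minimal vanishing subsum, over an index set $B$ with $|B|\geqslant2$. The vector $(\alpha_i)_{i\in B}$ has order $N$ modulo scalars. Apply Theorem \ref{th:group} for each $B$, and use that $J$ is nondecreasing.
\end{proof}

The second one is an uncertainty principle. Over the complex numbers, Chebotarev's theorem on roots of unity gives the bound $t-1$ in the following statement, but that theorem fails in positive characteristic.

\begin{cor}
Let $N<p$ be a prime and $\omega\in K$ a primitive $N$th root of unity. If $\phi:\Z/N\Z\to K$ is supported on exactly $t\geqslant2$ points, then its Fourier transform $\widehat\phi(k)=\sum_j\phi(j)\omega^{jk}$ has $O(N^{1-1/J(t)})$ zeros.
\end{cor}

\begin{proof}
Apply Corollary \ref{c:rec} to the elements $\omega^j$, with $j$ in the support of $\phi$.
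\end{proof}

\section{Incidence bounds for subspaces}

We use the following theorem. A bound of the same order over prime fields was obtained independently by Miao and Xie \cite{MX}.

\begin{theorem}[Lewko \cite{Le}]\label{th:lewko}
The number of incidences between $m$ points and $l$ lines in $K^2$ is at most $3(ml)^{2/3}+m+l+2ml/p$.
\end{theorem}

If $m\leqslant p$, the last term is at most $2l$. Hence, for $r\geqslant6$, the number $l_r$ of lines containing at least $r$ out of $m\leqslant p$ given points satisfies
\begin{equation}\label{e:rich}
l_r\;\ll\;\frac{m^2}{r^3}+\frac mr\,.
\end{equation}
By a generic projection, \eqref{e:rich} holds in a projective space of any dimension over $K$.

Let $V$ be a finite set in such a space. Dimensions of subspaces will be linear ones, so that a projective line has dimension $2$. For a positive integer $r$, call a subspace $U$ \emph{$(r,\beta)$-spread} if it contains a set $S$ of $r$ points of $V$, such that no proper subspace of $U$ contains more than $\beta r$ points of $S$. The next statement is an analogue of the bound of Elekes and T\'oth \cite{ET}.

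\begin{lemma}\label{l:spread}
For every $e\geqslant2$ there is $\beta_e\in(0,1/6]$ with the following property. If $|V|\leqslant N\leqslant p$, the number of $(r,\beta_e)$-spread subspaces of dimension $e$ is
$$\ll\;\frac{N^e}{r^{e+1}}+\frac{N^{e-1}}{r^{e-1}}\,.$$
\end{lemma}

\begin{proof}
A single point is a proper subspace, so we may assume that $r\geqslant1/\beta_e\geqslant6$. For $e=2$ the claim is \eqref{e:rich}, with $\beta_2=1/6$.

Let $e\geqslant3$, and let $U$ be a spread subspace with its set $S$. We first argue as in Beck's theorem \cite{Be}. No line contains more than $\beta_er$ points of $S$. Summing \eqref{e:rich} dyadically, we see that for $L\geqslant6$ the lines with at least $L$ points of $S$ account for $O((L^{-1}+\beta_e)r^2)$ ordered pairs of points of $S$. Fix a large $L$ and then a small $\beta_e\leqslant\beta_{e-1}/(4L)$, so that this is at most $r^2/4$. At least $r^2/2$ ordered pairs of distinct points then span lines with fewer than $L$ points. Hence at least $r/4$ points $v\in S$ are joined to the rest of $S$ by at least $r'=\lceil r/(4L)\rceil$ distinct lines.

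For such a $v$, the image of $S\setminus\{v\}$ in $U/v$ has at least $r'$ points, and a proper subspace of $U/v$ contains at most $\beta_er\leqslant\beta_{e-1}r'$ of them. So $U/v$ is $(r',\beta_{e-1})$-spread with respect to the projection of $V\setminus\{v\}$ from $v$. By induction, each $v\in V$ arises in this way for $O(N^{e-1}/r^{e}+N^{e-2}/r^{e-2})$ subspaces $U$. It remains to sum over $v$ and divide by $r/4$.
\end{proof}

\section{Proof of Theorems \ref{th:main}, \ref{th:group}}

In this section we assume Theorem \ref{th:hyp}, which is proved in the next one.

\begin{proof}[Proof of Theorem \ref{th:group}]
Let $Z\subset\Gamma$ be the set of nondegenerate solutions. We assume it is nonempty and write $|Z|=N/s$. The claim is that $N\ll s^{J(t)}$. If $t=2$ then $|Z|=1$, so let $t\geqslant3$ and put $d=t-1$.

We begin with the bound
\begin{equation}\label{e:small}
N\;\ll\;s^{t/2}+s^{t-2}\,.
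\end{equation}
Let $H$ be the hyperplane \eqref{e:lin} and $\beta=\min(\beta_2,\dots,\beta_d)$. Take the least $e$ for which some subspace $U\subseteq H$ of dimension $e$ contains at least $\beta^{d-e}|Z|$ points of $Z$. Since $H$ itself qualifies, $e\leqslant d$. If $e=1$, then $|Z|\ll1$ and \eqref{e:small} holds. Otherwise, by minimality, $U$ is $(r,\beta)$-spread with respect to $V=\Gamma$, where $r=|Z\cap U|\gg N/s$. So are all its translates $\gamma U$, $\gamma\in\Gamma$.

These translates are distinct. Indeed, if a non-scalar diagonal matrix preserves $U$, then so do the projections to its eigenspaces. Applying one of them to a point of $Z\cap U$ gives a vanishing proper subsum in \eqref{e:lin}, which is impossible. Lemma \ref{l:spread} now yields $N\ll s^{e+1}/N+s^{e-1}$, and \eqref{e:small} follows.

Estimate \eqref{e:small} gives $N\ll s^{3/2}$ for $t=3$ and $N\ll s^{t-2}$ for $t\geqslant4$. It remains to prove that
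\begin{equation}\label{e:large}
N\;\ll\;s^{(2t+\log t)/3}\,.
\end{equation}
Normalise $x_t=1$, so that $\Gamma\subset(K^*)^d$. The characters trivial on $\Gamma$ form a lattice $\Lambda\subset\Z^d$, and $\Z^d/\Lambda$ is the dual group of $\Gamma$. Take an LLL-reduced basis $b_1,\dots,b_d$ of $\Lambda$, see \cite{LLL}. The lengths $\mu_i$ of its Gram-Schmidt vectors satisfy
$$\mu_{i+1}\geqslant\mu_i/\sqrt2,\qquad \mu_1\cdots\mu_d=N\,.$$
Put $\alpha_1=1$ and $\alpha_n=\frac{3n-4}{2n-2}\geqslant1$ for $n\geqslant2$. We claim that
\begin{equation}\label{e:mu}
\mu_{d-n+1}\;\ll\;s^{1/\alpha_n},\qquad 1\leqslant n\leqslant d\,.
\end{equation}

Fix $n$ and write $\mu=\mu_{d-n+1}$. Let $E$ be the real span of $b_1,\dots,b_{d-n}$ and $\pi$ the orthogonal projection to $E^\perp$. The equations $x^v=1$, $v\in E\cap\Z^d$, define a subtorus $T$ of dimension $n$, with character lattice $\pi(\Z^d)$. By duality, the characters trivial on $\Gamma_T=\Gamma\cap T$ form the lattice $\pi(\Lambda)$. Its nonzero vectors have length at least $\min_{i>d-n}\mu_i\gg\mu$.

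Some coset $\gamma\Gamma_T$ in $\Gamma$ has at least a proportion $1/s$ of its points in $Z$. On this coset, equation \eqref{e:lin} reads
$$\Phi(y):=\sum_{i=1}^ta_i\gamma_iy^{v_i}=0,\qquad y\in\Gamma_T\,,$$
where $v_1,\dots,v_d$ are the projections of the standard basis vectors and $v_t=0$. No nonzero linear functional on $E^\perp$ is constant on the $v_i$. So if we grade monomials by such a functional, the homogeneous components of $\Phi$ are proper subsums. This has two consequences. First, $\Phi$ is not identically zero, as the coset contains a nondegenerate solution. Second, a factor of $\Phi$ whose Newton polytope has dimension less than $n$ is homogeneous for some such grading. It therefore divides every homogeneous component of $\Phi$, and its zeros give only degenerate solutions.

If $n=1$, let $v$ generate $\pi(\Z^d)$. Then $\Phi$ has $O(1/\|v\|)$ zeros in $T$, while $|\Gamma_T|\,\|v\|\gg\mu$. Hence $1/s\ll1/\mu$, as claimed.

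If $n\geqslant2$, let $F_j$ be the irreducible factors of $\Phi$ whose Newton polytopes $P_j$ have dimension $n$. The Newton polytope of $\Phi$ lies in the unit ball, and widths in a given direction add under multiplication of polynomials. Therefore $\sum_j\diam P_j\ll1$. Theorem \ref{th:hyp} applies to $F_j$ and $\Gamma_T$ with $\theta\gg\mu/\diam P_j$, and gives
$$\frac1s\;\ll\;\sum_j\left(\frac{\diam P_j}{\mu}\right)^{\alpha_n}\ll\;\mu^{-\alpha_n}\,.$$
This proves \eqref{e:mu}.

Multiplying the inequalities \eqref{e:mu} together, we get \eqref{e:large}, because
$$\sum_{n=1}^d\frac1{\alpha_n}=1+\frac23\sum_{n=2}^d\left(1+\frac1{3n-4}\right)\leqslant\frac{2t}3+\frac29\log\frac{3t-7}2\leqslant\frac{2t+\log t}3\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
At each root, the terms of $f$ can be partitioned into minimal vanishing subsums. It suffices to count the roots that admit a given partition $B_1,\dots,B_r$ of $\{1,\dots,t\}$. We assume there is such a root, so every block has at least two elements. Set $G_0=\F_p^*$ and
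$$G_b=\{x\in G_{b-1}:\,x^{e_i}=x^{e_j}\mbox{ for all }i,j\in B_b\},\qquad 1\leqslant b\leqslant r\,.$$
Let $Z_b$ be the set of $x\in\F_p^*$ at which each of $B_1,\dots,B_b$ gives a minimal vanishing subsum, with $Z_0=G_0$. It is a union of cosets of $G_b$.

The map $x\mapsto(x^{e_i})_{i\in B_b}$ embeds $G_{b-1}/G_b$ in $(K^*)^{B_b}/K^*$. We apply Theorem \ref{th:group} on each coset of $G_{b-1}$ in $Z_{b-1}$, absorbing a representative of the coset into the coefficients. This gives $|Z_b|\ll[G_{b-1}:G_b]^{-1/J(t)}|Z_{b-1}|$, whence
$$|Z_r|\;\ll\;p\,[G_0:G_r]^{-1/J(t)}\,.$$
Finally, $f$ vanishes on a coset of $G_r$, so $|G_r|\leqslant C(f)$.
\end{proof}

\section{Bounds for subgroups on hypersurfaces}

This section proves Theorem \ref{th:hyp}. Write $T=(K^*)^n$ and let $X\subset T$ be the hypersurface $F=0$.

After multiplying by a monomial, we assume that $0$ lies in the support of $F$. We may also assume that the support generates $\Z^n$. Otherwise we pass to the quotient torus whose character lattice it generates, and to the image of $\Gamma$. This preserves the hypotheses, as well as the proportion of the group on which $F$ vanishes. Now $\gamma X=X$ forces $\gamma^v=1$ for all $v$ in the support, so \emph{distinct elements of $T$ give distinct translates of $X$}.

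Let $\lambda_1\leqslant\dots\leqslant\lambda_n$ be the successive minima, with respect to $P-P$, of the lattice of characters trivial on $\Gamma$. We may take $\theta=\lambda_1$. Put $\delta=n!\vol(P)\geqslant1$. The lattice has index $N$, so Minkowski's second theorem gives
\begin{equation}\label{e:mink}
\delta\theta^n\;\ll\;\vol(P-P)\,\lambda_1\cdots\lambda_n\;\ll\;N\;\leqslant\;p\,.
\end{equation}
We say that a Laurent polynomial has \emph{degree at most $l$} if its support lies in $lP$.

We need two lemmas, whose proofs are postponed to the end of the section. For a field $k\supseteq K$ let $\cR=k[x_1^{\pm1},\dots,x_n^{\pm1}]$. If $\fp\subset\cR$ is a prime with residue field $\kappa$, set
$$\iota(\fp)=\dim_\kappa\Omega_{\kappa/k}-\operatorname{trdeg}(\kappa/k)\geqslant0\,,$$
which measures the inseparability of $\kappa$ over $k$.

\begin{lemma}\label{l:bez}
Let $1\leqslant c\leqslant n$.

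{\rm(i)} Let $I\subset\cR$ be generated by $c$ polynomials of degrees at most $l_1,\dots,l_c$. Let $\Sigma\subseteq\Gamma$ be a set of points at which the zero set of $I$ has codimension $c$. For each $\gamma\in\Sigma$ choose a minimal prime $\fp_\gamma$ of $I$ vanishing at $\gamma$. Then
$$\sum_{\gamma\in\Sigma}\len(\cR_{\fp_\gamma}/I)\;\ll\;N\,l_1\cdots l_c\,\theta^{-c}\,.$$

{\rm(ii)} Let $I\subset\cR$ be generated by any number of polynomials of degree at most $l$. Then, summing over the minimal primes of $I$ of height $c$,
$$\sum_\fp p^{\iota(\fp)}\len(\cR_\fp/I)\;\leqslant\;\delta\,l^c\,.$$
\end{lemma}

\begin{lemma}\label{l:len}
Let $\cO$ be a local $K$-algebra with maximal ideal $\fp$ and residue field $\kappa$, and let $D_1,\dots,D_r$ be derivations of $\cO$. Let $\rho$ be the dimension of the subspace of $\kappa^r$ spanned by the vectors $(D_1w,\dots,D_rw)\bmod\fp$, with $w\in\fp$. Suppose that every composition of at most $m$ of the $D_i$ maps an ideal $I$ into $\fp$, where $1\leqslant m<p$. Then $\len(\cO/I)\geqslant m^\rho/\rho!$.
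\end{lemma}

Here and below, the identity counts as a composition of length zero.

\begin{proof}[Proof of Theorem \ref{th:hyp}]
Let $Z=X\cap\Gamma$ be nonempty, with $|Z|=N/s$. Lemma \ref{l:bez}(i), applied to $F$ alone, gives $s\gg\theta$. We may assume that $\theta$ is large and that
\begin{equation}\label{e:ass}
s\leqslant\varepsilon\theta^{3/2}\,,
\end{equation}
where the small constant $\varepsilon=\varepsilon(n)$ is chosen last, since otherwise there is nothing to prove.

\smallskip
\emph{Step 1: polynomials on $X$.} Let $L(l)$ be the space of Laurent polynomials over $K$ of degree at most $l$, and $W(l)$ its image in the coordinate ring $K[X]$. Newton polytopes add under multiplication, so the kernel of $L(l)\to W(l)$ is $F\cdot L(l-1)$. By Stanley's theorem on Ehrhart polynomials \cite{St},
$$\dim L(l)=\sum_{i=0}^nh_i\binom{l+n-i}{n},\qquad\mbox{with}\quad h_i\geqslant0,\quad\sum_ih_i=\delta\,.$$
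Hence, for integers $l\geqslant n$,
\begin{equation}\label{e:dim}
\dim L(l)\gg\delta l^n,\qquad \delta l^{n-1}\ll\dim W(l)\ll\delta l^{n-1}\,.
\end{equation}

By Lemma \ref{l:bez}(i) with $c=2$, a nonzero element of $W(l)$ vanishes at $O(Nl/\theta^2)$ points of $Z$. So we can fix a small constant $c_0=c_0(n)$ such that, with
$$m=\lfloor c_0\theta^2/s\rfloor,\qquad l=(n+1)m\,,$$
every nonzero element of $W(l)$ is nonzero on at least half of $Z$. As $\theta$ is large, \eqref{e:ass} gives $m\geqslant n$. Moreover $m\ll\theta\ll s$, and $m<p$ because $\theta\ll p^{1/2}$ by \eqref{e:mink}.

\smallskip
\emph{Step 2: a sample of translates.} Choose $g_1,\dots,g_S\in\Gamma$ independently and uniformly at random, where $S=\lceil4s\dim W(l)\rceil$. Call $\gamma\in\Gamma$ \emph{good} if no nonzero element of $W(l)$ vanishes at all those points $g_j\gamma$ which lie on $X$.

For fixed $\gamma$, reveal the points $g_j\gamma$ one at a time. As long as some nonzero element of $W(l)$ vanishes at all the points of $X$ seen so far, the next point lowers the dimension of the space of such elements with probability at least $1/(2s)$. The expected number of steps until that space is zero is thus at most $2s\dim W(l)$. By Markov's inequality, $\gamma$ is good with probability at least $1/2$. We fix the $g_j$ so that at least $N/2$ elements are good.

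\smallskip
\emph{Step 3: an auxiliary polynomial.} We work on $T\times X$, with coordinates $(x,z)$, and consider the map
$$h:T\times X\to T,\qquad h(x,z)=z/x\,,$$
where division is coordinatewise. Let $M=\lceil C_0s\rceil\geqslant l$, where $C_0=C_0(n)$ is large. We look for a nonzero function $Q(x,z)\in L(M)\otimes W(m)$ vanishing on the fibres of $h$ over $g_1,\dots,g_S$. Its restriction $Q(z/g_j,z)$ to a fibre lies in $W(M+m)$. So by \eqref{e:dim} there are $\gg\delta^2M^nm^{n-1}$ unknowns and $\ll s\delta^2M^{n-1}m^{n-1}$ linear conditions, and $Q$ exists if $C_0$ is large enough.

Write $F_i=z_i\,\partial F/\partial z_i$. Since $X$ is generically smooth, we may assume that $F_n$ does not vanish identically on $X$. For $1\leqslant i<n$ define
$$D_i=F_n(z)\left(x_i\frac\partial{\partial x_i}+z_i\frac\partial{\partial z_i}\right)-F_i(z)\left(x_n\frac\partial{\partial x_n}+z_n\frac\partial{\partial z_n}\right).$$
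These derivations annihilate $F(z)$ and the coordinates of $h$. They are therefore vector fields on $T\times X$, tangent to the fibres of $h$, and where $F_n\neq0$ they form a basis of the tangent space to the fibre. They do not raise the degree in $x$, and raise the degree in $z$ by at most one.

Let $Q'$ be obtained from $Q$ by applying at most $nm$ of the $D_i$. Then $Q'\in L(M)\otimes W(l)$, and $Q'$ still vanishes on the chosen fibres. For $\gamma\in\Gamma$, the function $Q'(\gamma,\cdot)\in W(l)$ thus vanishes at all the points $g_j\gamma\in X$. It follows that
\begin{equation}\label{e:van}
Q'(\gamma,\cdot)=0\ \mbox{ identically on }X,\ \mbox{ for every good }\gamma\,.
\end{equation}

\smallskip
\emph{Step 4: a multiple component.} Now take $k=K(X)$ and regard $Q$ as a nonzero element of $\cR=k[x_1^{\pm1},\dots,x_n^{\pm1}]$. The $D_i$ extend to $\cR$. For $0\leqslant j\leqslant n$, let $I_j\subset\cR$ be the ideal generated by the images of $Q$ under compositions of at most $jm$ of the $D_i$. These generators have degree at most $M$.

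By \eqref{e:van}, each good $\gamma$ is a zero of all the ideals $I_0\subseteq\dots\subseteq I_n$. The codimensions of their zero sets at $\gamma$ are nondecreasing and lie between $1$ and $n$. Hence two consecutive ones, for $I_j$ and $I_{j+1}$, have a common value $c$. Take a prime $\fp=\fp_\gamma\supseteq I_{j+1}$ of height $c$ vanishing at $\gamma$. It is a minimal prime of $I_j$. By the Leibniz rule, compositions of at most $m$ of the $D_i$ map $I_j$ into $I_{j+1}\subseteq\fp$. So Lemma \ref{l:len} gives
\begin{equation}\label{e:len}
\len(\cR_\fp/I_j)\gg m^\rho\,.
\end{equation}

We need to show that $\rho$ is close to $c$. The prime $\fp$ defines an irreducible subvariety $Y\subset T\times X$ of dimension $2n-1-c$, which contains $\{\gamma\}\times X$. The closure $B$ of $h(Y)$ is irreducible and contains the hypersurface $\gamma^{-1}X$. Its codimension $\nu$ in $T$ is therefore $0$ or $1$, and in the latter case $B=\gamma^{-1}X$, so that $\fp$ determines $\gamma$.

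The conormal exact sequence for $Y$, relative to the map $h$, shows that $\Omega_{K(Y)/K(B)}$ has dimension $n-1-\rho$. The extension $K(Y)/K(B)$ has transcendence degree $n-1-c+\nu$. Denoting the difference of these two numbers by $\iota\geqslant0$, we have
\begin{equation}\label{e:rho}
\rho=c-\nu-\iota\,.
\end{equation}

To bound $\iota$, use $(h,z)$ as coordinates on $T\times X$. The kernel of the map $K(B)[z_1^{\pm1},\dots,z_n^{\pm1}]\to K(Y)$ is a prime of height $c+1-\nu\leqslant n$, with residue field $K(Y)$. It contains $F(z)$ and the polynomials $Q'(z/h,z)$, where $Q'$ runs over the generators of $I_j$. It is minimal over them, because the corresponding local ring is a quotient of the Artinian ring $\cR_\fp/I_j$. All these polynomials have degree at most $2M$ in $z$. Lemma \ref{l:bez}(ii), over the field $K(B)$, yields
\begin{equation}\label{e:insep}
p^\iota\leqslant\delta\,(2M)^{c+1-\nu}\,.
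\end{equation}
By \eqref{e:ass} we have $M\ll\varepsilon\theta^{3/2}$. In view of \eqref{e:mink} and $\delta\geqslant1$, the right-hand side of \eqref{e:insep} is both $O(\varepsilon p^{3/2})$ and $O(\varepsilon p\,\theta^{3(c+1)/2-n})$. If $\varepsilon$ is small enough, the first bound gives $\iota\leqslant1$. The second one shows that $\iota=1$ requires $c+1>2n/3$, hence $c\geqslant\lfloor2n/3\rfloor\geqslant n/2$. In either case
\begin{equation}\label{e:iota}
\iota\leqslant\min(1,\,2c/n)\,.
\end{equation}

\smallskip
\emph{Step 5: counting.} By the pigeonhole principle, there is a set $\Sigma$ of $\gg N$ good elements with the same $j$, $c$ and $\nu$.

Suppose first that $\nu=0$. Then $\rho\geqslant c(1-2/n)$ by \eqref{e:rho} and \eqref{e:iota}. Take $c$ generic $k$-linear combinations of the generators of $I_j$. Their zero set has codimension $c$ at each $\gamma\in\Sigma$, and they generate an ideal contained in $I_j$, of which $\fp_\gamma$ is a minimal prime. By \eqref{e:len} and Lemma \ref{l:bez}(i),
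$$N\,m^{c(1-2/n)}\;\ll\;N\,(M/\theta)^c\,.$$

Suppose now that $\nu=1$. Then $\rho\geqslant c-2$, and the primes $\fp_\gamma$, $\gamma\in\Sigma$, are distinct. By \eqref{e:len}, Lemma \ref{l:bez}(ii) and \eqref{e:mink},
$$N\,m^{c-2}\;\ll\;\delta M^c\;\ll\;N\theta^{-n}M^c\,.$$
Since $m\leqslant M$, this implies $\theta^nm^{n-2}\ll M^n$.

In both cases $M\gg\theta m^{1-2/n}$. Substituting $M\ll s$ and $m\gg\theta^2/s$, we arrive at $s^{2-2/n}\gg\theta^{3-4/n}$, which is the claim of the theorem.
\end{proof}

\subsection{B\'ezout and multiplicity estimates}

It remains to prove the two lemmas. We use Bernstein's inequality \cite{Bn}, which holds in any characteristic, see \cite{Mo}. It says that if $n$ Laurent polynomials in $n$ variables over a field $k$ are supported in $l_1\Delta,\dots,l_n\Delta$, for a polytope $\Delta$, then the $k$-dimensions of the local rings at their isolated common zeros in the torus add up to at most $n!\vol(\Delta)\,l_1\cdots l_n$. (This sum is unchanged on passing to the algebraic closure of $k$.)

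\begin{proof}[Proof of Lemma \ref{l:bez}]
(i) Take linearly independent characters $u_i\in\lambda_i(P-P)$, $1\leqslant i\leqslant n$, trivial on $\Gamma$. The binomials $x^{u_1}-1,\dots,x^{u_i}-1$ define a variety of dimension $n-i$, so they cannot all vanish on a variety of dimension $n-i+1$. For $i=c+1,\dots,n$ in turn, let $G_i$ be a generic linear combination of these $i$ binomials. Each $G_i$ vanishes on $\Gamma$ and lowers the dimension of the zero set by one at every $\gamma\in\Sigma$.

Thus each $\gamma\in\Sigma$ is an isolated zero of $I+(G_{c+1},\dots,G_n)$. By the associativity formula for multiplicities, its local ring has length at least $\len(\cR_{\fp_\gamma}/I)$. We apply Bernstein's inequality with $\Delta=P-P\supseteq P$. The sum in question is at most $n!\vol(P-P)\,l_1\cdots l_c\,\lambda_{c+1}\cdots\lambda_n$, and the claim follows from \eqref{e:mink}.

(ii) Replace $I$ by the ideal generated by $c$ generic linear combinations of its generators. The primes in the sum remain minimal, and the lengths do not decrease. Since $P$ has dimension $n$, generic polynomials $y_1,\dots,y_{n-c}$ of degree at most one form a transcendence basis over $k$ of the residue field $\kappa$ of each of these primes.

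Let $k'=k(\tau_1,\dots,\tau_{n-c})$, with indeterminates $\tau_i$, and add the equations $y_i=\tau_i$. Each $\fp$ becomes an isolated zero over $k'$, with local ring $\cR_\fp/I$, whose $k'$-dimension is $[\kappa:k']\len(\cR_\fp/I)$. By Bernstein's inequality, these dimensions add up to at most $\delta l^c$. Finally,
$$[\kappa:k']\;\geqslant\;[\kappa:k'\kappa^p]\;=\;p^{\dim\Omega_{\kappa/k'}}\;\geqslant\;p^{\iota(\fp)}\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:len}]
Choose $w_1,\dots,w_\rho\in\fp$ and $\cO$-linear combinations $\partial_1,\dots,\partial_\rho$ of the $D_i$, such that the matrix $(\partial_aw_b)$ is the identity modulo $\fp$. Let $A_i$ be the ideal of elements sent into $\fp$ by all compositions of at most $i$ of the given derivations, with $A_{-1}=\cO$. Then $I\subseteq A_m$. By the Leibniz rule $\fp A_{i-1}\subseteq A_i$, so $A_{i-1}/A_i$ is a vector space over $\kappa$, and $\fp^i\subseteq A_{i-1}$.

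For multi-indices with $|\alpha|=|\alpha'|=i\leqslant m$, the element $\partial^{\alpha'}w^\alpha$ is congruent modulo $\fp$ to $\alpha!$ if $\alpha'=\alpha$, and to $0$ otherwise. As $m<p$, the monomials $w^\alpha$ with $|\alpha|=i$ are linearly independent in $A_{i-1}/A_i$. Summing over $0\leqslant i\leqslant m$ gives $\len(\cO/I)\geqslant\binom{m+\rho}\rho\geqslant m^\rho/\rho!$.
\end{proof}

\end{document}
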